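\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\def\qed{\hfill \rule{4pt}{7pt}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\parskip 8pt

\begin{center}
{\Large\bf A Short Proof of the Theorem on\\[4pt] Intersecting Clusters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A $(d,c)$-cluster consists of $d$ distinct $k$-sets whose union has at
most $ck$ elements. Let $k\geq d\geq 3$ and $n\geq \frac{dk}{d-1}$.
Chen, Liu and Wang proved that a family of $k$-subsets of an $n$-set
in which every $(d,\frac{d+1}{2})$-cluster has a common element has at
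most $\binom{n-1}{k-1}$ members, and that only complete stars attain
this bound. We give a short proof that uses no result other than the
Erd\H{o}s-Ko-Rado theorem. The main step moves certain $(k-1)$-sets
into the link of one fixed element, after which induction applies
directly to every other link. The hypothesis is needed only for
$(d,2)$-clusters, so the argument also reproves Mubayi's conjecture,
which was first settled by Currier.
\end{abstract}

\noindent {\bf Keywords:} Clusters of subsets, link, complete star,
Mubayi's conjecture, Erd\H{o}s-Ko-Rado theorem

\noindent {\bf AMS Classification}: 05D05.

\section{Introduction}

The purpose of this paper is to simplify the proof of the theorem of
Chen, Liu and Wang \cite{clw} on families with intersecting clusters.
We obtain the bound and the extremal families, for all values of the
parameters, by counting and induction. The theorems of Frankl and of
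Mubayi, on which the original proof depends, are not assumed.

We write $[n]=\{1,2,\ldots,n\}$, and $\binom{X}{k}$ stands for the
family of $k$-subsets of $X$. We abbreviate $S\cup\{x\}$ to $S+x$ and
$A\setminus\{x\}$ to $A-x$. A family is intersecting if no two of its
members are disjoint. The complete star in $\binom{X}{k}$ with center
$x$ consists of all the members of $\binom{X}{k}$ that contain $x$.

The one result that we use without proof is that of Erd\H{o}s, Ko and
Rado \cite{ekr}.

\begin{theorem}[The EKR Theorem]\label{t-ekr}
If $n\geq 2k\geq 2$, then an intersecting family
$\cF\subseteq\binom{[n]}{k}$ has at most $\binom{n-1}{k-1}$ members.
If $n>2k$, then only complete stars attain this bound.
\end{theorem}

Frankl extended the bound to intersections of more than two sets
\cite{frankl76}, and later determined the extremal families
\cite{frankl87}.

\begin{theorem}[Frankl]\label{t-frankl}
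Let $d\geq 2$ and $n\geq\frac{dk}{d-1}$. If any $d$ members of
$\cF\subseteq\binom{[n]}{k}$, not necessarily distinct, have a common
element, then $|\cF|\leq\binom{n-1}{k-1}$. Unless $d=2$ and $n=2k$,
only complete stars attain this bound.
\end{theorem}

Following a question of Katona, one may ask for a common element only
when the sets have a small union. A collection of $d$ distinct sets of
the same size $k$ is a $(d,c)$-cluster if its union has at most $ck$
elements. The cluster is intersecting if some element belongs to all
$d$ sets. Mubayi \cite{mubayi3} made the following conjecture and
proved it for $d=3$, a case that Frankl and F\"uredi \cite{ff83} had
settled for $n\geq k^2+3k$.

\begin{conjecture}[Mubayi's Conjecture]\label{c-mubayi}
Let $k\geq d\geq 3$ and $n\geq\frac{dk}{d-1}$. If all $(d,2)$-clusters
of $\cF\subseteq\binom{[n]}{k}$ are intersecting, then
$|\cF|\leq\binom{n-1}{k-1}$, and only complete stars attain this
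bound.
\end{conjecture}

Chen, Liu and Wang \cite[Theorem 2.2]{clw} reached the same conclusion
under a stronger hypothesis. Their proof decomposes the family along a
largest collection of pairwise disjoint members.

\begin{theorem}[Chen, Liu and Wang]\label{t-clw}
Let $k\geq d\geq 3$ and $n\geq\frac{dk}{d-1}$. If all
$(d,\frac{d+1}{2})$-clusters of $\cF\subseteq\binom{[n]}{k}$ are
intersecting, then $|\cF|\leq\binom{n-1}{k-1}$, and only complete
stars attain this bound.
\end{theorem}

Conjecture \ref{c-mubayi} was proved for large $n$ by Mubayi
\cite{mubayi4} when $d=4$, and for every $d$ by Mubayi and Ramadurai
\cite{mr} and by F\"uredi and \"Ozkahya \cite{fo}. Currier
\cite{currier} proved it in full. His argument is the closest to ours,
and it is the simplest earlier proof of Theorem \ref{t-clw} known to
us. He quotes Theorem \ref{t-frankl} for $n<2k$. For $n\geq 2k$ he
proves the following weighted inequality, together with its equality
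cases, by induction on $d$.

\begin{theorem}[Currier]\label{t-currier}
Let $2\leq d\leq k\leq n/2$ and
$\cF^*\subseteq\cF\subseteq\binom{[n]}{k}$. If $\cF^*$ contains every
non-intersecting $(d,2)$-cluster of $\cF$, then
\[
|\cF^*|+\frac{n}{k}\,|\cF\setminus\cF^*|\leq\binom{n}{k}.
\]
\end{theorem}

The base of that induction is a strengthening of the EKR theorem due
to Borg \cite{borg}, and the inductive step requires an estimate for
the number of $(k-1)$-sets lying in exactly one member of $\cF$.
Weighted inequalities of this kind also enter the work on the related
simplex and simplex-cluster conjectures by Currier \cite{currier2},
Huang \cite{huang}, and Wu and Feng \cite{wf}.

We show that Theorem \ref{t-clw} and Conjecture \ref{c-mubayi} need
neither the weighted statement, nor Borg's inequality, nor that
estimate. After a simple rearrangement of the links, the conjecture
serves as its own induction hypothesis, and for $n\geq 2k$ the bound
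is the single line (\ref{main}). This rearrangement is the new step.
Induction through links comes from Mubayi \cite{mubayi4}, and the way
we lift a cluster from a link is that of \cite{mubayi4,mr} and
\cite[Proposition 1]{currier}. Comparison with the $(k-1)$-sets that
avoid a fixed element also occurs in the proof of the EKR theorem by
Frankl and F\"uredi \cite{ff12}.

\section{Links of Families with Intersecting Clusters}

This section contains the whole proof. We first state the result and
then give two lemmas. The first is the inductive step for $n\geq 2k$,
and the second supplies the part of Frankl's theorem needed for
$n<2k$.

\begin{theorem}\label{t-main}
Let $k\geq d\geq 3$ and $n\geq\frac{dk}{d-1}$, and let
$\cF\subseteq\binom{[n]}{k}$ have no non-intersecting $(d,2)$-cluster.
Then $|\cF|\leq\binom{n-1}{k-1}$, and equality forces $\cF$ to be a
complete star.
\end{theorem}

Since $\frac{d+1}{2}\geq 2$, every $(d,2)$-cluster is a
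$(d,\frac{d+1}{2})$-cluster. Thus Theorem \ref{t-main} contains
Theorem \ref{t-clw}.

The link of an element $x$ is the family
$\cL_x=\{A-x : x\in A\in\cF\}$. Fix $y\in[n]$, and let $\cP$ be the
family of $(k-1)$-sets that avoid $y$ and lie in exactly one member of
$\cF$. We move these sets into the link of $y$ by putting
\[
\cG_y=\cL_y\cup\cP,\qquad
\cG_x=\cL_x\setminus\cP\quad\mbox{for } x\neq y.
\]
Note that $\cG_x\subseteq\binom{[n]-x}{k-1}$ for every $x\in[n]$,
including $x=y$. The move preserves the total size of the links, and
it lowers the parameter $d$ in every link but one.

\begin{lemma}\label{l-move}
Let $k\geq d\geq 3$, and let $\cF\subseteq\binom{[n]}{k}$ have no
non-intersecting $(d,2)$-cluster. Then
\[
\sum_{x\in[n]}|\cG_x|=k|\cF|,
\]
and for $x\neq y$ the family $\cG_x$ has no non-intersecting
$(d-1,2)$-cluster.
\end{lemma}

\noindent {\it Proof.} A member of $\cP$ belongs to exactly one of the
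families $\cL_x$ and to exactly one of the families $\cG_x$. Any other
set belongs to $\cG_x$ if and only if it belongs to $\cL_x$. Hence
$\sum_x|\cG_x|=\sum_x|\cL_x|=k|\cF|$.

Let $x\neq y$, and suppose that distinct sets
$S_1,\ldots,S_{d-1}\in\cG_x$ have no common element and have a union
of size at most $2(k-1)$. One of them, say $S_1$, avoids $y$. Since
$S_1\notin\cP$, the set $S_1+x$ is not the only member of $\cF$
containing $S_1$. So $S_1+z\in\cF$ for some $z\neq x$. Consider the
members
\[
S_1+x,\quad S_2+x,\quad\ldots,\quad S_{d-1}+x,\quad S_1+z
\]
of $\cF$. The first $d-1$ of them are distinct and have intersection
$\{x\}$, while the last avoids $x$. So these are $d$ distinct sets
with no common element. Their union has at most $2(k-1)+2=2k$
elements, contrary to the hypothesis. \qed

The second lemma is contained in Theorem \ref{t-frankl} and could
simply be quoted. We prove it so that the paper rests on the EKR
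theorem alone. The argument is an inductive form of the averaging in
Huang \cite[Lemma 3.1]{huang}, and the equality case is handled as it
is there. Wu and Feng \cite{wf} use a related count of disjoint pairs.

\begin{lemma}\label{l-small}
Let $d\geq 2$, $k\geq 1$ and $n\geq\frac{dk}{d-1}$. If any $d$ members
of $\cF\subseteq\binom{[n]}{k}$, not necessarily distinct, have a
common element, then $|\cF|\leq\binom{n-1}{k-1}$. For $n<2k$, equality
forces $\cF$ to be a complete star.
\end{lemma}

\noindent {\it Proof.} The proof is by induction on $d$. If
$n\geq 2k$, which always holds for $d=2$, the EKR theorem gives the
bound. So let $n<2k$ and $d\geq 3$. With $r=n-k$ we have
$1\leq r<k\leq(d-1)r$.

Call two $k$-sets partners if their union is $[n]$. The map
$B\mapsto A\cap B$ is a bijection from the partners of a $k$-set $A$
to the $(k-r)$-subsets of $A$, so $A$ has $\binom{k}{r}$ partners.
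If $A\in\cF$, then the partners of $A$ in $\cF$ are mapped to a family
in which any $d-1$ members have a common element. The inequality
$k\leq(d-1)r$ is equivalent to $k\geq\frac{(d-1)(k-r)}{d-2}$, so by
induction this family has at most
$\binom{k-1}{k-r-1}=\frac{k-r}{k}\binom{k}{r}$ members. Therefore $A$
has at least $\frac{r}{k}\binom{k}{r}$ partners in
$\cN=\binom{[n]}{k}\setminus\cF$. Counting the pairs of partners in
$\cF\times\cN$ gives
\[
\frac{r}{k}\binom{k}{r}|\cF|\leq\binom{k}{r}|\cN|,
\]
that is, $|\cF|\leq\frac{k}{n}\binom{n}{k}=\binom{n-1}{k-1}$.

If equality holds, then all partners of a member of $\cN$ lie in
$\cF$. The complements of the members of $\cN$ thus form an
intersecting family of $r$-sets, of size
$\binom{n-1}{k}=\binom{n-1}{r-1}$. As $n>2r$, the EKR theorem shows
that this family is a complete star, say with center $c$. Then $\cN$
consists of the $k$-sets avoiding $c$, and $\cF$ consists of those
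containing $c$. \qed

The theorem now follows by adding up the sizes of the families
$\cG_x$.

\noindent {\it Proof of Theorem \ref{t-main}.} We may assume that
$|\cF|\geq\binom{n-1}{k-1}$. As $n>k$, this gives $|\cF|\geq k\geq d$.

\noindent Case 1. $n<2k$. Any collection of at most $d$ members of
$\cF$ extends to $d$ distinct members. These form a $(d,2)$-cluster
and so have a common element. Hence Lemma \ref{l-small} applies.

\noindent Case 2. $n\geq 2k$. We argue by induction on $d$. Choose any
$y\in[n]$. For $x\neq y$, the family $\cG_x$ consists of
$(k-1)$-subsets of a set of size $n-1>2(k-1)$, and by Lemma
\ref{l-move} all its $(d-1,2)$-clusters are intersecting. For $d=3$
this says that $\cG_x$ is an intersecting family. By the EKR theorem
if $d=3$, and by induction if $d\geq 4$, we have
$|\cG_x|\leq\binom{n-2}{k-2}$, with equality only for a complete star
in $\binom{[n]-x}{k-1}$. Trivially $|\cG_y|\leq\binom{n-1}{k-1}$.
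Therefore
\begin{equation}\label{main}
k|\cF|=\sum_{x\in[n]}|\cG_x|
\leq\binom{n-1}{k-1}+(n-1)\binom{n-2}{k-2}=k\binom{n-1}{k-1},
\end{equation}
which is the required bound.

It remains to show that $\cF$ contains a complete star when equality
holds. In that case (\ref{main}) is tight for every choice of $y$, so
every $(k-1)$-set avoiding $y$ lies in $\cL_y\cup\cP$. A set contained
in two members of $\cF$ is never in $\cP$. Letting $y$ vary, we obtain
the following fact.
\begin{itemize}
\item[$(*)$] If a $(k-1)$-set $S$ lies in at least two members of
$\cF$, then every $k$-set containing $S$ belongs to $\cF$.
\end{itemize}

Now fix $y$. By equality in (\ref{main}), each $\cG_x$ with $x\neq y$
is a complete star. If all these stars have center $y$, then every
$k$-set $A$ containing $y$ is in $\cF$, since $A-x\in\cG_x$ for any
$x\in A-y$.

Otherwise some $\cG_x$ with $x\neq y$ has a center $c\neq y$. Let $A$
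be any $k$-set containing $c$. If $x\in A$, then $A-x\in\cG_x$, and so
$A\in\cF$. If $x\notin A$, take a $(k-1)$-subset $S$ of $A$ that
contains $c$ and avoids $y$. Then $S\in\cG_x=\cL_x\setminus\cP$, so
$S$ lies in at least two members of $\cF$, and $A\in\cF$ by $(*)$.

Either way $\cF$ contains a complete star. The two families have the
same size, so they coincide. \qed

\end{document}
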